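\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exem}[thm]{Example}

\begin{document}

\title{Real Weierstrass points of divisors\\ on real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-special divisor with $N$ independent sections on a curve of genus
$g$ has $gN^2$ Weierstrass points. We prove that on a real curve at most
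$C(g)N$ of them are real. For every real curve with real points, we
determine the asymptotic number and the limit distribution of the real
ones. This is the real counterpart of the Mumford--Neeman theorem.
\end{abstract}

\section*{Introduction}

Throughout, $X$ is a smooth, projective, geometrically connected curve
over $\RR$, of genus $g\geq 1$, with at least one real point. The circles
that make up $X(\RR)$ are denoted by $C_1,\ldots,C_s$, and $X$ is an
$M$-curve when $s$ has its largest possible value $g+1$. Divisors are
defined over $\RR$ unless we say otherwise. The \emph{parity} of a divisor
$D$ is the vector $c(D)\in(\ZZ/2)^s$ of its degrees on $C_1,\ldots,C_s$
modulo $2$. It depends only on the class of $D$ \cite{GH}. For
$c\in(\ZZ/2)^s$, let $\delta(c)$ be the number of non-zero entries and let
$\beta(c)=s-\delta(c)$.

Let $D$ have degree $d$, and suppose that $N=\ell(D)=\dim H^0(X,\OO(D))$
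is positive. The sections of $\OO(D)$ vanish at a point $P\in X(\CC)$ to
$N$ different orders $m_0<\cdots<m_{N-1}$. The weight of $P$ is
$\wt_D(P)=\sum(m_j-j)$, and $P$ is a \emph{Weierstrass point} of $D$, or
an inflection point of $|D|$, if its weight is positive. By Pl\"ucker's
formula the weights add up to $N(d+(N-1)(g-1))$, which is $gN^2$ for
non-special $D$. We are concerned with the real part of this count,
$$w(D)=\sum_{P\in X(\RR)}\wt_D(P).$$

The problem of counting real inflection points goes back to Klein
\cite{Kl}, who showed that at most a third of the flexes of a smooth plane
curve are real. For complete linear systems in genus $1$ it was solved by
Garay L\'opez \cite[Th.~3.2.5]{Ga}: $w(D)$ is $0$, $N$ or $2N$. In higher
genus, Biswas, Cotterill and Garay L\'opez \cite{BCG} studied the
multiples of the $g^1_2$ of a hyperelliptic curve. They obtained a lower
bound which does not grow with the degree. They also related the count
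near a chain of elliptic curves to a count in genus $1$, which is the
subject of a conjecture in \cite{CG}. To our knowledge, even the order of
growth of $w(D)$ on an arbitrary curve of genus $g\geq2$ was unknown.

Over $\CC$, the Weierstrass points of the multiples of a divisor of
positive degree are dense by a theorem of Olsen \cite{Ol}, and they are
equidistributed for the Bergman measure by the theorem of Mumford and
Neeman \cite{Mu,Ne}. There are non-Archimedean and tropical versions, due
to Amini \cite{Am} and Richman \cite{Ri}. Since $X(\RR)$ has Bergman
measure zero, complex equidistribution only gives $w(D)=o(N^2)$.

We show that the correct order is $N$, uniformly in the curve.

\begin{thmA}
For each $g$ there is a constant $C(g)$ such that
$$w(D)\leq C(g)\,\ell(D)$$
for every real curve $X$ of genus $g$ and every effective divisor $D$
on $X$.
\end{thmA}

On a given curve we find the leading term. It depends on $D$ only through
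its degree and its parity.

\begin{thmB}
For each $c\in(\ZZ/2)^s$ there is a measure $\mu_c$ on $X(\RR)$, with a
continuous density, such that
$$\frac{1}{\ell(D)}\sum_{P\in X(\RR)}\wt_D(P)\,f(P)\longrightarrow
\int f\,d\mu_c$$
for every continuous $f:X(\RR)\to\RR$, as $\deg D\to\infty$ with $c(D)=c$.
The limit is the same if each Weierstrass point is counted once.
\end{thmB}

The measure is given by formula (\ref{defmu}) below. When
$\delta(c)\equiv g \pmod 2$ it has a simple meaning. Pick a divisor class
of degree $g$ and parity $c$ uniformly at random. Almost surely it
contains a single effective divisor, and $\mu_c(B)$ is the expected number
of points of this divisor in $B$.

Let $\kappa(c)$ be the total mass of $\mu_c$, so that
$w(D)=\kappa(c)N+o(N)$.

\begin{thmC}
\leavevmode
\begin{description}
\item[(i)] If $\delta(c)\equiv g\pmod 2$, that is, if $N$ is odd, then
$$\delta(c)\leq\kappa(c)\leq g.$$
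\item[(ii)] Otherwise,
$$\beta(c)\leq\kappa(c)\leq 2g.$$
\end{description}
In every genus, each of the four bounds is approached on $M$-curves.
\end{thmC}

As in \cite{Mu,Ne}, we view Weierstrass points as intersections of the
theta divisor with the image of the curve under multiplication by $N$.
Theorem~A is proved by counting in real coordinates on the Jacobian, a use
of o-minimality that comes from Pila and Zannier \cite{PZ}. The uniformity
is supplied by a theorem of Peterzil and Starchenko \cite{PS}. Theorem~B
combines Weyl's criterion with a Crofton formula for the real theta
divisor. For the extremal cases we use the parity argument of Huisman
\cite{Hu} and Monnier \cite{Mo}. Our constant $C(g)$ is not explicit, so
we obtain no new bound for the ordinary Weierstrass points, where $N=g$.

\section{Preliminaries}

We use \cite{ACGH} for Jacobians, \cite{GH} for real curves and \cite{DM}
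for o-minimal structures. The canonical class is $K$, and
$e_1,\ldots,e_s$ is the standard basis of $(\ZZ/2)^s$.

Since $X$ has a real point, the real points of its Picard scheme are the
classes of real divisors. Let $\Pic^d_c$ be the set of classes of degree
$d$ and parity $c$. It is non-empty exactly when
$\delta(c)\equiv d\pmod 2$, and it is then a connected component of the
Lie group $\Pic(X)$ \cite[\S\S2--4]{GH}. An effective divisor of parity
$c$ has degree at least $\delta(c)$. As the tangent bundle of a circle is
trivial, $c(K)=0$.

Fix a basis $\omega_1,\ldots,\omega_g$ of the real holomorphic
differentials. It identifies the identity component of $\Pic(X)$ with a
torus $\RR^g/\Lambda$. All components of $\Pic(X)$ are then flat tori of
the same volume $V$. Integrals over them are taken for the invariant
\emph{probability} measure. We parametrize each $C_i$ by an analytic
diffeomorphism $t\mapsto x(t)$ from $\RR/\ZZ$, and we write
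$$(\omega_1,\ldots,\omega_g)=a(t)\,dt,\qquad a(t)\in\RR^g.$$
The class of $x(t')-x(t)$ is $\int_t^{t'}a(u)\,du$ modulo $\Lambda$.

Let $\Theta\subset\Pic^{g-1}(X_\CC)$ be the locus of effective classes.
It is a reduced divisor defined over $\RR$. By Riemann's singularity
theorem, the class of an effective divisor $E$ is a smooth point of
$\Theta$ if and only if $\ell(E)=1$. In that case the tangent hyperplane
is the kernel of the differential $\omega_E$ that vanishes on $E$. For
$\delta(v)\equiv g-1\pmod 2$, we put $\Theta_v=\Theta\cap\Pic^{g-1}_v$, and
we let $\Theta_v^\circ$ be the set of smooth points of $\Theta$ in
$\Theta_v$. Then $\Theta_v^\circ$ is a real hypersurface of finite area,
possibly empty, and $\Theta_v\setminus\Theta_v^\circ$ is semialgebraic of
dimension at most $g-2$.

If $D$ is non-special of degree $d\geq g$, then $N=d-g+1$ and
\begin{equation}\label{crit}
P\text{ is a Weierstrass point of }D\iff D-NP\in\Theta .
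\end{equation}

``Definable'' means definable in the o-minimal structure
$\RR_{\rm an,exp}$. Bounded semianalytic sets are definable. We need two
consequences of cell decomposition and of the monotonicity theorem.
\begin{description}
\item[(O1)] The finite members of a definable family have bounded
cardinality.
\item[(O2)] The members of dimension at most $1$ of a definable family of
subsets of $\RR^n$ are unions of boundedly many points and arcs, with all
coordinates monotone along each arc.
\end{description}
Let $\mathfrak F_g$ be Siegel's fundamental set for the action of
${\rm Sp}(2g,\ZZ)$ on the Siegel half-space. The following is a special
case of \cite[Th.~1.3]{PS}.

\begin{thm}[Peterzil--Starchenko]\label{ps}
The restriction of Riemann's theta function $\vartheta(z,\tau)$ to
$$\{(\xi'+\tau\xi'',\tau):\ \tau\in\mathfrak F_g,\ \xi',\xi''\in[0,1)^g\}$$
is definable.
\end{thm}

\section{Counting real Weierstrass points}

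We begin with two lemmas on complex curves. The first one controls the
weights.

\begin{lem}\label{weights}
Let $D$ be non-special of degree $d\geq g$, and let $P\in X(\CC)$.
\begin{description}
\item[(i)] We have $\wt_D(P)\leq g^2$.
\item[(ii)] Suppose that $D-NP$ is a smooth point of $\Theta$, and that
the direction $(\omega_1(P),\ldots,\omega_g(P))$ is transverse to $\Theta$
there. Then $\wt_D(P)=1$.
\end{description}
\end{lem}

\begin{proof}
Since $m_{N-1}\leq d$, we have $m_j-j\leq g$ for all $j$. If $j+1\leq N-g$,
then $D-(j+1)P$ has degree at least $2g-1$. Hence
$\ell(D-(j+1)P)=N-j-1$, and $m_j=j$. So at most $g$ terms contribute to
the weight, which gives (i).

In (ii), let $E$ be the effective divisor in $|D-NP|$. The assumptions
mean that $\ell(E)=1$ and $\omega_E(P)\neq0$. Thus $P$ is not in the
support of $E$, and $\ell(E-P)=0$. Also $\ell(K-E-P)=0$, so that
$\ell(E+P)=1$. Exactly one of the orders $m_j$ is therefore at least
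$N-1$, and it equals $N$. The others are $0,\ldots,N-2$.
\end{proof}

\begin{lem}\label{translates}
Let $g\geq2$ and $P_0\in X(\CC)$. The image $Y$ of $X(\CC)$ in its
Jacobian under $P\mapsto P-P_0$ is the intersection of $g+1$ translates
of $\Theta$.
\end{lem}

\begin{proof}
For an effective divisor $E$ of degree $g-2$ on $X_\CC$, the translate
$\Theta-P_0-E$ contains $Y$. Let $y\notin Y$. Then $\ell(y+P_0)=0$, and
$\ell(K-y-P_0)=g-2$. For general $E$ we get
$\ell(y+P_0+E)=\ell(K-y-P_0-E)=0$. So a general translate of this kind
avoids any given finite set disjoint from $Y$. Choosing the translates one
at a time, we arrange that the components of the intersection of the first
$j$ which are not contained in $Y$ have dimension at most $g-j$. For
$j=g+1$ no such component is left.
\end{proof}

We can now prove Theorem A.

\begin{thm}\label{uniform}
There is a constant $C(g)$, depending only on $g$, such that
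$w(D)\leq C(g)\ell(D)$ for every effective divisor $D$ on $X$.
\end{thm}

\begin{proof}
If $D$ is special, then $d\leq2g-2$ and $N\leq g$, and Pl\"ucker's formula
gives $w(D)\leq(g^2-1)N$. So let $D$ be non-special. By
Lemma~\ref{weights}(i), it is enough to bound the number of distinct real
Weierstrass points. If $g=1$, then by (\ref{crit}) any two of them differ
by a real $N$-torsion point, and there are at most $2N$ of them. From now
on $g\geq2$.

Let $T=\RR^{2g}/\ZZ^{2g}$. We identify it with $[0,1)^{2g}$, where the
group law is semialgebraic. For $\tau\in\mathfrak F_g$, let
$Z_\tau\subset T$ be the set of $(\xi',\xi'')$ with
$\vartheta(\xi'+\tau\xi'',\tau)=0$. By Theorem~\ref{ps}, the sets
\begin{equation}\label{family}
Y=(Z_\tau+b_1)\cap\cdots\cap(Z_\tau+b_{g+1}),\qquad
\tau\in\mathfrak F_g,\quad b_j\in T,
\end{equation}
form a definable family, which depends only on $g$.

Choose a homology basis of $X(\CC)$ whose period matrix $\tau$ lies in
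$\mathfrak F_g$, and choose $P_0\in X(\RR)$. The Jacobian is then
identified with $T$ as a group. By Riemann's theorem,
$\Theta-(g-1)P_0=Z_\tau+b_0$ for some $b_0\in T$. By
Lemma~\ref{translates}, the image $Y$ of $X(\CC)$ is a member of the family
(\ref{family}). We cut $T$ into the $N^{2g}$ cubes
$$Q_k=\tfrac1N\bigl(k+[0,1)^{2g}\bigr),\qquad k\in\{0,\ldots,N-1\}^{2g}.$$

\medskip\noindent
{\sc Step 1}: \emph{Each cube contains at most $M_1$ Weierstrass points,
with $M_1$ depending only on $g$.}

Let $z\in T$ be the class of $D-dP_0$. If $y=(k+\xi)/N$ is a point of
$Q_k$, then $Ny=\xi$ in $T$. By (\ref{crit}), the Weierstrass points in
$Q_k$ correspond to the elements of
$$\{\xi\in[0,1)^{2g}:\ q+h\xi\in Y,\ \ z-\xi\in Z_\tau+b_0\},$$
where $q=k/N$ and $h=1/N$. This set is finite. Such sets form a single
definable family when $\tau$, $b_0,\ldots,b_{g+1}$, $z$, $q\in[0,1]^{2g}$
and $h\in[0,1]$ are treated as free parameters. We conclude by (O1).

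\medskip\noindent
{\sc Step 2}: \emph{The image of $X(\RR)$ meets at most $M_2N$ cubes,
with $M_2$ depending only on $g$.}

For a member $Y$ of (\ref{family}) and a real $2g\times2g$ matrix $S$, let
$Y_S$ be the set of points of $Y$ whose tangent cone is stable under $S$.
The tangent cones can be computed on the preimage of $Y$ in $(-1,2)^{2g}$,
so the $Y_S$ form a definable family.

Take for $Y$ the image of $X(\CC)$, and for $S$ the differential of complex
conjugation on the Jacobian. The tangent space to $Y$ at $P-P_0$ is the
complex line spanned by $(\omega_1(P),\ldots,\omega_g(P))$. It is stable
under $S$ exactly when the canonical image of $P$ is real. Hence $Y_S$
contains the image of $X(\RR)$. The non-constant function
$\omega_1/\omega_2$ maps $Y_S$ to $\PP^1(\RR)$, so $\dim Y_S\leq1$. An arc
along which all coordinates are monotone meets at most $2gN$ cubes, and
(O2) gives the claim.

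\medskip
Altogether, $w(D)\leq g^2M_1M_2N$.
\end{proof}

We turn to Theorem B, and first define the limit measure. Let $dA$ be the
area measure of $\Theta_v^\circ$ (the counting measure if $g=1$), and let
$\pm n(y)$ be its unit normal at $y$. The formula
$$\|\xi\|_v=\frac1V\int_{\Theta_v^\circ}|\langle\xi,n(y)\rangle|\,dA(y)$$
defines a seminorm on $\RR^g$. For $c\in(\ZZ/2)^s$ and $1\leq i\leq s$, put
$$v(c,i)=\begin{cases}
c+e_i&\text{if }\delta(c)\equiv g\pmod2,\\
c&\text{otherwise.}
\end{cases}$$
If $D$ has degree $d$ and parity $c$, and $N=d-g+1$, then $v(c,i)$ is the
parity of $D-NP$ for $P\in C_i$. We define
\begin{equation}\label{defmu}
\mu_c=\|a(t)\|_{v(c,i)}\,dt\qquad\text{on }C_i.
\end{equation}

\begin{lem}\label{positive}
If $\delta(v(c,i))=g+1$, then $\mu_c$ vanishes on $C_i$. Otherwise its
density is positive at every point of $C_i$. In particular, $\kappa(c)=0$
if and only if $\delta(c)=g+1$.
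\end{lem}

\begin{proof}
Let $v=v(c,i)$. If $\delta(v)=g+1$, then $\Theta_v$ is empty. Otherwise
$\delta(v)\leq g-1$, and the effective divisors of degree $g-1$ and parity
$v$ form a non-empty open subset of the real locus of the symmetric power
$X^{(g-1)}$. This variety is smooth and irreducible, so they are Zariski
dense in it. Let $P=x(t)$. As $\ell(K-P)=g-1$, one of these divisors $E$
satisfies $\ell(K-P-E)=0$. Then $\ell(E)=1$ and $\omega_E(P)\neq0$. So the
integrand in $\|a(t)\|_v$ is positive near $E$.

For the last assertion, note that when $s=g+1\geq2$ the vectors $c+e_i$
cannot all be equal to $(1,\ldots,1)$.
\end{proof}

On average, Theorem B holds exactly in every degree.

\begin{lem}\label{mean}
Let $d\geq g$ with $d\equiv\delta(c)\pmod2$, and let $N=d-g+1$. For every
Borel set $B\subset X(\RR)$,
$$\int_{\Pic^d_c}\ \sum_{P\in B}\wt_D(P)\,dD=N\mu_c(B).$$
\end{lem}

\begin{proof}
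We may assume that $B\subset C_i$. Let $v=v(c,i)$, and consider
$$\Phi:C_i\times\Theta_v^\circ\to\Pic^d_c,\qquad\Phi(P,y)=y+NP.$$
Three subsets of $\Pic^d_c$ have measure zero: the special classes, the
classes $y+NP$ with $P\in C_i$ and $y\in\Theta_v\setminus\Theta_v^\circ$,
and the critical values of $\Phi$. The first two have dimension less than
$g$, and the third is covered by Sard's theorem. Let $D$ lie outside
these sets. By (\ref{crit}), its Weierstrass points on $C_i$ correspond to
the points of $\Phi^{-1}(D)$, and by Lemma~\ref{weights}(ii) they have
weight $1$. The absolute value of the Jacobian of $\Phi$ at $(x(t),y)$ is
$N|\langle a(t),n(y)\rangle|$. The lemma follows from the area formula.
\end{proof}

In particular $\mu_c$ does not depend on the basis
$\omega_1,\ldots,\omega_g$. To pass from the average to a single divisor,
we use the fact that the path $t\mapsto D-Nx(t)$ fills its torus evenly.

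\begin{lem}\label{weyl}
Let $D_\nu$ be a sequence of divisors of parity $c$ and degrees
$d_\nu\to\infty$. Let $N_\nu=d_\nu-g+1$ and $v=v(c,i)$, and let $x$
parametrize $C_i$. The image of the measure $dt$ under
$$t\longmapsto(t,\,D_\nu-N_\nu x(t))$$
converges weakly to the invariant probability measure on
$\RR/\ZZ\times\Pic^{g-1}_v$.
\end{lem}

\begin{proof}
Put $A(t)=\int_0^ta(u)\,du$. The characters of the torus are indexed by
the pairs $(m,k)$, with $m\in\ZZ$ and $k$ in the lattice dual to
$\Lambda$. Up to a factor of modulus $1$, the integral of such a character
for our measure is
$$\int_0^1\exp\bigl(2\pi\sqrt{-1}\,(mt-N_\nu\langle k,A(t)\rangle)\bigr)\,dt.$$
It vanishes if $k=0$ and $m\neq0$. If $k\neq0$, then
$\langle k,a(t)\rangle\,dt$ is the restriction of a non-zero holomorphic
differential, so it has finitely many zeros. Remove intervals of total
length $\eta$ around them. On the rest, integration by parts shows that
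the integral is $O(1/N_\nu)$. As $\eta$ is arbitrary, the whole integral
tends to $0$, and Weyl's criterion applies.
\end{proof}

The following statement is Theorem B.

\begin{thm}\label{equi}
Let $D_\nu$ be a sequence of divisors of parity $c$ whose degrees tend to
infinity. For every continuous function $f$ on $X(\RR)$,
$$\lim_{\nu\to\infty}\frac1{\ell(D_\nu)}\sum_{P\in X(\RR)}
\wt_{D_\nu}(P)f(P)=\int f\,d\mu_c .$$
The same holds with $\min(1,\wt_{D_\nu}(P))$ in place of the weight.
\end{thm}

\begin{proof}
We work on one component $C_i$, and we view $f$ as a function of $t$. We
may assume that all $D_\nu$ are effective and non-special. Put $v=v(c,i)$,
$N_\nu=\ell(D_\nu)$ and $z_\nu(t)=D_\nu-N_\nu x(t)$. For
$(t,z)\in\RR/\ZZ\times\Pic^{g-1}_v$ and $h\in[0,1]$, consider the path
$$\gamma_{t,z,h}(\sigma)=z-\sigma\int_0^1a(t+h\sigma\rho)\,d\rho,
\qquad0\leq\sigma\leq1.$$
It is analytic in all its variables. For $h=0$ it is the segment
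$z-\sigma a(t)$, and
\begin{equation}\label{zoom}
\gamma_{t,z_\nu(t),1/N_\nu}(\sigma)=z_\nu(t+\sigma/N_\nu).
\end{equation}
Let $F(t,z,h)$ be the number of $\sigma\in[0,1)$ with
$\gamma_{t,z,h}(\sigma)\in\Theta$. By (O1) there is an $M$ such that
$F\leq M$ wherever $F$ is finite. Let $w_\nu(t)$ be the total weight, for
$D_\nu$, of the points $x(u)$ with $t\leq u<t+1/N_\nu$. By (\ref{crit}),
(\ref{zoom}) and Lemma~\ref{weights}(i),
\begin{equation}\label{dominated}
0\leq w_\nu(t)\leq g^2M.
\end{equation}

\medskip\noindent
{\sc Step 1}: \emph{Straight segments.}

Let $G$ be the set of $(t,z)$ such that the segment $\gamma_{t,z,0}$ meets
$\Theta$ only at smooth points, transversally, and not at its ends. This
set is open. Fix $t$. If $(t,z)\notin G$, then $z$ lies in $\Theta_v$, or
in $\Theta_v+a(t)$, or in
$(\Theta_v\setminus\Theta_v^\circ)+[0,1]a(t)$, or it is a critical value of
$$(0,1)\times\Theta_v^\circ\to\Pic^{g-1}_v,\qquad
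(\sigma,y)\mapsto y+\sigma a(t).$$
So these $z$ form a set of measure zero, and $G$ has full measure. Put
$F_0(t,z)=F(t,z,0)$ on $G$, and $F_0=0$ elsewhere. The area formula for
the map above gives
\begin{equation}\label{crofton}
\int_{\Pic^{g-1}_v}F_0(t,z)\,dz=\|a(t)\|_v.
\end{equation}

Transverse intersections are stable under small perturbations of the path.
Hence, for $(t,z)\in G$, the function $F$ is finite and constant near
$(t,z,0)$, and all nearby paths meet $\Theta$ transversally at smooth
points. In particular $F_0$ is bounded by $M$ and is continuous almost
everywhere. Lemma~\ref{weyl} and (\ref{crofton}) give
\begin{equation}\label{limit}
\int_0^1f(t)F_0(t,z_\nu(t))\,dt\longrightarrow\int_{C_i}f\,d\mu_c.
\end{equation}

\medskip\noindent
{\sc Step 2}: \emph{Comparison with the curved paths.}

Let $\eta>0$. Choose an open set $O$ which contains the complement of $G$
and whose closure has measure less than $\eta$. The complement of $O$ is a
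compact subset of $G$. So there is an $h_0>0$ such that, for
$(t,z)\notin O$ and $h\leq h_0$, the path $\gamma_{t,z,h}$ has exactly
$F_0(t,z)$ intersections with $\Theta$, all transverse at smooth points.
Let $N_\nu\geq1/h_0$. By (\ref{zoom}) and Lemma~\ref{weights}(ii),
$$w_\nu(t)=F_0(t,z_\nu(t))\qquad\text{whenever }(t,z_\nu(t))\notin O.$$
By Lemma~\ref{weyl}, the remaining $t$ form a set of measure less than
$\eta$ when $\nu$ is large. Together with (\ref{dominated}) and
(\ref{limit}), this proves that
$$\int_0^1f(t)w_\nu(t)\,dt\longrightarrow\int_{C_i}f\,d\mu_c.$$

\medskip\noindent
{\sc Step 3}: \emph{Conclusion.}

By the definition of $w_\nu$,
$$\int_0^1f(t)w_\nu(t)\,dt=\sum_{u\in\RR/\ZZ}\wt_{D_\nu}(x(u))
\int_{u-1/N_\nu}^uf(t)\,dt.$$
The last integral is $(f(u)+o(1))/N_\nu$, uniformly in $u$, and the
weights add up to at most $g^2MN_\nu$ by (\ref{dominated}). This gives the
first assertion. The argument is unchanged if every positive weight is
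replaced by $1$.
\end{proof}

\begin{rema}
Comparing the two assertions, we see that the real Weierstrass points of
weight at least $2$ have total weight $o(N)$.
\end{rema}

\section{Real curves in projective spaces}

For a linearly normal curve in $\PP^r_\RR$, the Weierstrass points of a
hyperplane section are the points where some hyperplane has contact of
order at least $r+1$. Theorem~\ref{uniform} says that at most $C(g)(r+1)$
of them are real. We spell out two classical cases.

For $g\geq2$, the Weierstrass points of $nK$ are called Weierstrass points
of order $n$. The following is the real version of the theorems of Olsen
and Mumford--Neeman.

\begin{cor}\label{pluri}
Let $g\geq2$, and let $B\subset X(\RR)$ be a non-empty open arc. Then
$\mu_0(B)>0$, and the number of Weierstrass points of order $n$ in $B$ is
$$(2g-2)\,\mu_0(B)\,n+o(n).$$
In particular, the real Weierstrass points of all orders are dense in
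$X(\RR)$.
\end{cor}

\begin{proof}
We have $c(nK)=0$, and $\ell(nK)=(2n-1)(g-1)$ for $n\geq2$. Since
$\delta(v(0,i))\leq1$, Lemma~\ref{positive} shows that the density of
$\mu_0$ is positive everywhere. The boundary of $B$ has measure zero, so
Theorem~\ref{equi} applies to the indicator function of $B$.
\end{proof}

Now let $X\subset\PP^2_\RR$ be smooth of degree $m\geq3$, and let $H$ be a
line section. The curves of degree $n$ that do not contain $X$ cut out the
complete system $|nH|$. Its Weierstrass points are the points where such a
curve has more contact with $X$ than is possible at a general point. For
$n=1$ they are the flexes. Their total weight is asymptotic to $gm^2n^2$.

\begin{cor}
There are constants $\kappa_0,\kappa_1>0$, depending on the plane curve
$X$, such that the number of real Weierstrass points of $nH$ is
$\kappa_0mn+o(n)$ for $n$ even, and $\kappa_1mn+o(n)$ for $n$ odd. If $m$
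is even, then $\kappa_0=\kappa_1$.
\end{cor}

\begin{proof}
The divisor $H$ has odd degree only on a one-sided component of $X(\RR)$.
There is one such component if $m$ is odd, and none if $m$ is even. Take
$\kappa_0=\kappa(0)$ and $\kappa_1=\kappa(c(H))$. Both are positive by
Lemma~\ref{positive}, and Theorem~\ref{equi} gives the result.
\end{proof}

\section{The leading constant and the real components}

\subsection{Bounds in terms of the parity}

Suppose that $\delta(c)\equiv g\pmod2$. A non-special class of degree $g$
contains a single effective divisor $E$, and the weight of a point is its
multiplicity in $E$. By a \emph{random divisor of parity $c$} we mean this
divisor $E$, for a uniformly distributed class in $\Pic^g_c$. The case
$N=1$ of Lemma~\ref{mean} says that $\mu_c(B)$ is the expected number of
points of $E$ in $B$. The other parities reduce to this case, because
(\ref{defmu}) gives
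\begin{equation}\label{shift}
\mu_c|_{C_i}=\mu_{c+e_i}|_{C_i}\qquad\text{if }\delta(c)\not\equiv g\pmod2.
\end{equation}

\begin{prop}\label{bounds}
If $\delta(c)\equiv g\pmod2$, then $\delta(c)\leq\kappa(c)\leq g$.
Otherwise, $\beta(c)\leq\kappa(c)\leq2g$.
\end{prop}

\begin{proof}
A random divisor of parity $c$ has at most $g$ real points, and it has at
least one on each $C_i$ with $c_i=1$. This proves the first assertion.

Let $\delta(c)\not\equiv g$. If $c_i=0$, then $c+e_i$ is odd on $C_i$, and
(\ref{shift}) gives $\mu_c(C_i)\geq1$. For the upper bound, apply
Lemma~\ref{mean} with $d=g+1$ and $N=2$. The total weight of a non-special
divisor of this degree is $4g$, so $2\kappa(c)\leq4g$.
\end{proof}

\begin{exem}
Let $g=1$. Divisors of odd degree have $\kappa=1$. If $s=2$, a divisor of
even degree has $\kappa=2$ when it is even on both components, and
$\kappa=0$ when it is odd on both (Lemma~\ref{positive}). This agrees with
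\cite{Ga}.
\end{exem}

\subsection{Curves with many components}

When $s\geq g$, there are divisors whose real Weierstrass points can be
counted exactly. We need the fact that points on distinct components form
a divisor which does not move. This parity argument is due to Huisman
\cite{Hu}; see also \cite[Lem.~2.1]{Mo}.

\begin{lem}\label{cover}
Assume $s\geq g$, and let $n_1,\ldots,n_g$ be positive integers. For
$P_j\in C_j$, the divisor $P_1+\cdots+P_g$ is non-special. The map
$$C_1\times\cdots\times C_g\to\Pic(X),\qquad
(P_1,\ldots,P_g)\mapsto\sum n_jP_j,$$
is a covering of a connected component, of degree $n_1\cdots n_g$.
Moreover,
$$V=\int_{C_1\times\cdots\times C_g}
|\det(a(t_1),\ldots,a(t_g))|\,dt_1\cdots dt_g.$$
\end{lem}

\begin{proof}
The class $K-P_1-\cdots-P_g$ has degree $g-2$ and is odd on $g$
components, so it is not effective. Equivalently, the determinant above
never vanishes. The Jacobian of the map is $n_1\cdots n_g$ times this
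determinant, so the map is a covering of a component. When all $n_j=1$ it
is injective, because $\ell(P_1+\cdots+P_g)=1$. This gives the formula for
$V$, and then the degree in general by comparing volumes.
\end{proof}

\begin{prop}\label{exact}
Let $D$ be an effective divisor with $\delta(c(D))=g$. Then $D$ has
exactly $N=\ell(D)$ Weierstrass points on each of its $g$ odd components.
They have weight $1$, and there is no other real Weierstrass point. Thus
$$w(D)=gN.$$
\end{prop}

\begin{proof}
Let the odd components be $C_1,\ldots,C_g$. We have $d\geq g$, and $K-D$
has degree at most $g-2$ and $g$ odd components. So $D$ is non-special,
and $N=d-g+1$ is odd.

If $P$ lies on a further component, then $D-NP$ has degree $g-1$ and $g+1$
odd components, so it is not effective. Let $P\in C_i$ with $i\leq g$. An
effective divisor in $|D-NP|$ must be of the form $E=\sum_{j\neq i}P_j$,
with $P_j\in C_j$ for $j\leq g$. By Lemma~\ref{cover}, exactly $N$ pairs
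$(P,E)$ satisfy $NP+E\sim D$. For each of them $P+E$ is non-special, so
$\ell(E)=1$ and $\omega_E(P)\neq0$. Hence $P$ determines $E$, and $P$ has
weight $1$ by Lemma~\ref{weights}(ii).
\end{proof}

\begin{rema}
The number $gN$ is also the number of Weierstrass points of a generic
divisor on a metric graph of genus $g$ \cite{Ri}.
\end{rema}

\subsection{Sharpness of the bounds}

The next proposition completes the proof of Theorem C. In it we number the
components of an $M$-curve as $C_0,\ldots,C_g$.

\begin{prop}\label{sharp}
Let $g\geq1$ and $\eta>0$.
\begin{description}
\item[(i)] There is an $M$-curve of genus $g$ on which $\kappa(c)>g-\eta$
for all $c$ with $\delta(c)\equiv g$, and $\kappa(c)>2g-\eta$ for the
vector $c$ with $\delta(c)\not\equiv g$ and $c_1=\cdots=c_g=0$.
\item[(ii)] There is an $M$-curve of genus $g$ on which
$\kappa(c)<\delta(c)+\eta$ for all $c$ with $\delta(c)\equiv g$, and
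$\kappa(c)<\beta(c)+\eta$ for all other $c$.
\end{description}
\end{prop}

\begin{proof}
Fix distinct real numbers $r_1,\ldots,r_g>1$. For small $\varepsilon>0$,
let $X$ be the curve
$$y^2=(1-x^2)\prod_{j=1}^g\bigl((x-r_j)^2-\varepsilon^2\bigr).$$
It has genus $g$. Its real components are $C_0$, over $[-1,1]$, and $C_k$,
over $[r_k-\varepsilon,r_k+\varepsilon]$. We parametrize them by
$x=\cos2\pi t$ and $x=r_k+\varepsilon\cos2\pi t$, with $y$ of the sign of
$\sin2\pi t$. We use the basis
$$\omega_j=\frac{\sqrt{r_j^2-1}}{2\pi}\,\prod_{l\neq j}(x-r_l)\,\frac{dx}y.$$
Let $u_1,\ldots,u_g$ be the standard basis of $\RR^g$. In $dx/y$ the factor
$\sin2\pi t$, or $\varepsilon\sin2\pi t$, cancels. Hence, uniformly in $t$
as $\varepsilon\to0$,
\begin{equation}\label{degen}
a(t)\to\pm u_k\ \text{ on }C_k\ (k\geq1),\qquad
a(t)\to\pm(p_1(t),\ldots,p_g(t))\ \text{ on }C_0,
\end{equation}
where
$$p_j(t)=\frac{\sqrt{r_j^2-1}}{r_j-\cos2\pi t}.$$
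The Poisson kernel $p_j$ is a probability density on $\RR/\ZZ$. By
Lemma~\ref{cover}, $V\to1$.

Let $\lambda$ be the measure on $X^{(g)}(\RR)$ obtained by pulling back,
under the Abel map, the volume density of $\Pic^g(X)$ divided by $V$. The
Abel map is an isomorphism over the non-special classes. So the
restriction of $\lambda$ to the divisors of parity $c$ is the law of a
random divisor of parity $c$, and the total mass of $\lambda$ is $2^g$. On
the divisors made of $g$ distinct real points, the density of $\lambda$ is
$|\det(a(t_1),\ldots,a(t_g))|/V$.

\medskip\noindent
(i) As $r_j\to1$, the density $p_j$ concentrates at $t=0$. Given
$\eta'>0$, we can therefore choose $r_1,r_2,\ldots$ successively closer to
$1$, together with disjoint sets $I_j=\{\alpha_j<|t|<\alpha_{j-1}\}$, where
$\frac12=\alpha_0>\alpha_1>\cdots>\alpha_g>0$, such that
$\int_{I_j}p_j>1-\eta'$.

Let $\delta(c)\equiv g$, let $J=\{j\geq1:c_j=0\}$, and let $m=|J|$. Note
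that $c_0\equiv m\pmod2$. Consider the divisors with $m$ points on $C_0$
and one point on each $C_k$ with $k\geq1$ and $k\notin J$. They have
parity $c$. By (\ref{degen}), their probability tends to
$$\frac1{m!}\int_{(\RR/\ZZ)^J}\bigl|\det(p_j(t_l))_{j,l\in J}\bigr|
\prod_{l\in J}dt_l\ \geq\
\Bigl|\det\Bigl(\int_{I_l}p_j\Bigr)_{j,l\in J}\Bigr|$$
as $\varepsilon\to0$. The matrix on the right is entrywise within $\eta'$
of the identity. Taking first $\eta'$ and then $\varepsilon$ small, we make
this probability larger than $1-\eta/g$ for all such $c$. Then
$\kappa(c)>g-\eta$.

Now let $\delta(c)\not\equiv g$ and $c_1=\cdots=c_g=0$. Applied to $c+e_0$,
the same estimate and (\ref{shift}) give $\mu_c(C_0)>g-\eta$. We have seen
that $\mu_c(C_k)\geq1$ for $k\geq1$. Hence $\kappa(c)>2g-\eta$.

\medskip\noindent
(ii) Let $\Delta\subset X^{(g)}(\RR)$ be the set of divisors with at least
two points on some component. A divisor of parity $c$ outside $\Delta$ has
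exactly $c_i\in\{0,1\}$ points on $C_i$. So, for $\delta(c)\equiv g$,
$$\mu_c(C_i)\leq c_i+g\lambda(\Delta).$$
By (\ref{shift}), it is enough to make $\lambda(\Delta)$ arbitrarily
small. For $g=1$ the set $\Delta$ is empty, so let $g\geq2$.

Let $\alpha$ be the Abel map of $X^{(g-2)}(\RR)$. In local coordinates
$y_1,\ldots,y_{g-2}$ on this compact manifold, define a seminorm on
$\bigwedge^2\RR^g$ by
$$\|b\|=\frac1V\int_{X^{(g-2)}(\RR)}
|b\wedge\partial_1\alpha\wedge\cdots\wedge\partial_{g-2}\alpha|\,
dy_1\cdots dy_{g-2},$$
and put
$$L_{jk}=\int_{C_j\times C_k}\|a(t)\wedge a(t')\|\,dt\,dt'.$$
This is the mass of the pull-back of $\lambda$ under the addition map
$C_j\times C_k\times X^{(g-2)}(\RR)\to X^{(g)}(\RR)$, whose fibres have at
most $g^2$ elements. Therefore
$$L_{jk}\leq g^22^g\qquad\text{and}\qquad
\lambda(\Delta)\leq L_{00}+L_{11}+\cdots+L_{gg}.$$
Let $R$ be the largest of the numbers $\|u_j\wedge u_k\|$. Apply the first
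inequality for $1\leq j<k\leq g$. By (\ref{degen}) we get
$R\leq g^22^g+o(1)R$ as $\varepsilon\to0$. Hence $R\leq g^22^{g+1}$ for
small $\varepsilon$, and this bound does not depend on the $r_j$.

For $k\geq1$, the bivector $a(t)\wedge a(t')$ tends to $0$ uniformly on
$C_k\times C_k$, so $L_{kk}\to0$. On $C_0\times C_0$ its coordinates tend
to $p_j(t)p_k(t')-p_k(t)p_j(t')$. These are uniformly small when all the
$r_j$ are large, since $p_j\to1$ uniformly as $r_j\to\infty$. So
$\lambda(\Delta)$ is as small as we wish if we take first the $r_j$ large
and then $\varepsilon$ small.
\end{proof}

\begin{cor}
Let $g\geq2$. The limit of $w(nK)/n$ exists on every real curve of genus
$g$ with real points. Its supremum over these curves is $2g(g-1)$ if $g$
is even, and $4g(g-1)$ if $g$ is odd.
\end{cor}

\begin{proof}
By Theorem~\ref{equi} the limit is $(2g-2)\kappa(0)$. Apply
Propositions~\ref{bounds} and~\ref{sharp}(i) with $c=0$.
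\end{proof}

\end{document}
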